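\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\begin{center}
{\Large\bf On the existence and attracting properties of localized waves of a convection--reaction--diffusion equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

{\footnotesize {\bf Abstract.} A convection--reaction--diffusion equation with degenerate diffusion is studied by phase plane analysis and intersection comparison. For all values of the parameters it has a localized traveling wave at exactly one velocity. This wave governs the Cauchy problem: every solution with nonnegative compactly supported data decays, grows without bound, or converges to a finite train of compactons or to a single solitary wave. Among the positive multiples of any given datum, exactly one falls into the last class.}

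\section{Introduction}

This paper deals with nonnegative solutions of the equation
\begin{equation}\label{E}
u_t+u\,u_x-\kappa\,(u^n u_x)_x=(u-U_1)\,\varphi(u),\qquad \varphi(u)=u^m\psi(u),
\end{equation}
where $\kappa,U_1,m,n$ are arbitrary positive numbers and $\psi$ is smooth and positive on $[0,\infty)$. Vladimirov and M\c{a}czka \cite{VM} examined its traveling wave (TW) solutions, mainly for $\psi\equiv1$. They found an Andronov--Hopf bifurcation and observed numerically, for three sets of parameters, that the limit cycle turns into a homoclinic loop. They argued that such a loop gives a compactly supported wave, or \emph{compacton}, if $m\le1/2$, and announced the same for $m<1$. They left open both the proof of existence of the loop and the question whether the waves attract other solutions; see also \cite{V}.

Our aim is to settle both questions. We show that a localized wave $\Phi(x-V_*t)$ exists for exactly one velocity $V_*$, and that it is a compacton if and only if $m<1$ (Theorem \ref{T1}). The main result (Theorem \ref{T2}) concerns arbitrary continuous, compactly supported data $u_0\ge0$. If the solution is bounded and does not tend to zero, then
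\begin{equation}\label{conv}
\sup_{x\in\mathbb R}\Big|u(t,x)-\sum_{j=1}^k\Phi(x-V_*t-s_j)\Big|\to0\qquad(t\to\infty)
\end{equation}
with \emph{constant} shifts $s_j$, and $k=1$ if $m\ge1$. For $u_0\not\equiv0$ this happens for exactly one of the data $\lambda u_0$, $\lambda>0$, which separates decay from unbounded growth (Theorem \ref{T3}).

TW solutions of equations of this type, and their supports, are treated in \cite{GK}. For $\psi\equiv1$ and $m+n=1$ or $2$ the TW equation reduces to Li\'enard systems studied in \cite{Perko,DR}. Pulses of balance laws with constant diffusion are considered in \cite{AP}. Our proof of Theorem \ref{T1} rests on the classical rotation of the vector field, as in \cite{Perko}.

The results closest to Theorems \ref{T2} and \ref{T3} concern equations without convection. Convergence and sharp thresholds for $u_t=u_{xx}+f(u)$ are due to Zlato\v s \cite{Z} and to Du and Matano \cite{DM}. Lou and Zhou \cite{LZ} proved convergence for the porous medium equation with reaction, where sums of compactly supported ground states appear as limits. Sharpness of the bistable transition for that equation is studied in \cite{ST}. Those equations are reflection invariant and have a natural energy, and the limits are at rest. The term $uu_x$ destroys both structures. With such a term, convergence to waves has been studied for front-like data, e.g.\ in \cite{AHR,IS}. We know of no published result like (\ref{conv}) for (\ref{E}).

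We use intersection comparison \cite{SGKM}, the zero number method \cite{Mat,Ang,DM}, and spatial trajectories in the spirit of \cite{Pol}. The step that replaces reflection symmetry is a proof that a bounded solution cannot drift away in the frame moving with velocity $V_*$.

The article is organized as follows. Section 2 analyzes the TW system. Section 3 gives the comparison results for the Cauchy problem and a criterion for unbounded growth. Convergence and sharpness of the threshold are proved in section 4, and section 5 discusses the results.

\section{Qualitative analysis of the factorized system}

\subsection{Statement of the problem}

Put
\[
D(u)=\kappa u^n,\quad A(u)=\frac{\kappa u^{n+1}}{n+1},\quad f(u)=(u-U_1)\varphi(u),\quad g=Df.
\]
Then (\ref{E}) reads $\cN[u]\equiv u_t+(u^2/2)_x-A(u)_{xx}-f(u)=0$. The function $f$ is not Lipschitz if $m<1$, but on each interval $(0,N]$ we have $f'\le L$ for some $L>0$.

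A \emph{solution} in a strip $[t_0,t_1]\times\mathbb R$ is a bounded continuous function $u\ge0$ which satisfies $\cN[u]=0$ in distributions and is smooth where $u>0$, $t>t_0$. We call it \emph{localized} if its support in the strip is bounded. On other time intervals these properties are required in each closed strip of finite duration.

For $u=U(\xi)$, $\xi=x-Vt$, we introduce the flux $P=A(U)'$ and put $d/dT=D(U)\,d/d\xi$. In the half-plane $U>0$ we get
\begin{equation}\label{S}
\frac{dU}{dT}=P,\qquad \frac{dP}{dT}=(U-V)P-g(U).
\end{equation}
Critical points of a profile are nondegenerate minima if $U<U_1$ and nondegenerate maxima if $U>U_1$. Increasing and decreasing arcs are graphs $P=\pm Q(U)$, where $Q>0$ and
\begin{equation}\label{Q}
Q'=\pm(U-V)-\frac{g(U)}{Q}.
\end{equation}
We look for the velocities at which two arcs issuing from the origin form a loop.

\subsection{Separatrices of the point $(0,0)$}

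On $(0,U_1)$ we have $g<0$. Hence $Q'$ is bounded below there, and a solution defined near $U=0$ has a finite limit $Q(0)\ge0$. Also, the right side of (\ref{Q}) decreases in $Q$, so the distance between two solutions does not increase with $U$. Thus for each sign at most one solution has $Q(0)=0$.

Such a solution exists. The function $Y=Q^2/2$ satisfies $Y'=\pm(U-V)\sqrt{2Y}-g$, so $Y'>0$ at any zero of $Y$ in $(0,U_1)$. Therefore the solutions with $Q(0)=\varepsilon$ stay positive on $(0,U_1)$, and so does their monotone limit as $\varepsilon\to0$. We denote this limit by $Q_\pm(U;V)$ and continue it up to its first positive zero $M_\pm(V)\in[U_1,\infty]$. Since $Q_-'\le V-U$ for $U>U_1$, the number $M_-$ is finite.

Let $V_1<V_2$ and $d=\pm[Q_\pm(\cdot;V_1)-Q_\pm(\cdot;V_2)]$. Then $d(0)=0$ and
\begin{equation}\label{d}
d'=V_2-V_1+\frac{g\,d}{Q_\pm(\cdot;V_1)\,Q_\pm(\cdot;V_2)}.
\end{equation}
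It follows that $0<d\le(V_2-V_1)U$ on $(0,U_1)$, and that $d$ increases for $U>U_1$ as long as both arcs exist. So $M_+$ is nonincreasing, $M_-$ is nondecreasing, and the separatrices depend continuously on $V$.

The maps $M_\pm$ into $[U_1,\infty]$ are continuous as well. Where $M_\pm>U_1$ this follows from continuous dependence and the transversality of the crossing with $P=0$. If $M_\pm=U_1$, the separatrix tends to $(U_1,0)$ without spiraling. The Jacobian determinant there is $g'(U_1)>0$, so this point is a hyperbolic node, attracting for the sign $+$ and repelling for the sign $-$. For nearby $V$ the separatrix is captured in a small neighborhood of the node, which again gives continuity. We also see that $M_+=M_-=U_1$ is impossible.

\subsection{The homoclinic loop}

Subtracting the equations for $Y$, we find for $U\le\min(M_+,M_-)$
\begin{equation}\label{id}
Q_+^2(U)-Q_-^2(U)=2\int_0^U(r-V)\,[Q_+(r)+Q_-(r)]\,dr.
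\end{equation}
For $V=0$ this gives $M_+>M_-$. For $V\ge U_1$ we have $Q_+^2(U_1)\le2\int_0^{U_1}|g|$, and $Q_+'\le U-V$ beyond $U_1$. So $M_+<V$ for large $V$, and then (\ref{id}) gives $M_+<M_-$. Hence there is $V_*>0$ with
\[
M_+(V_*)=M_-(V_*)=:M_*>U_1 .
\]
If two velocities had this property, monotonicity would force them to have the same $M_*$. This is impossible, because $d$ in (\ref{d}) is positive and increasing on $(U_1,M_*)$.

Let $\Gamma$ be the loop and $\Phi$ its profile, normalized by $\Phi(0)=M_*$. It is positive on $(\alpha,\beta)$, where
\[
\alpha=-\int_0^{M_*}\frac{D}{Q_+}\,dU,\qquad \beta=\int_0^{M_*}\frac{D}{Q_-}\,dU .
\]
We extend it by zero. Since the flux vanishes at both ends, $\Phi(x-V_*t)$ is a solution. For small $U$ we have $Q_-\ge V_*U/2$, so $\beta<\infty$. Next, for small $U$,
\begin{equation}\label{tail}
c\,U^{r}\le Q_+\le C\,U^{m+n},\qquad r=\max\Big\{m+n,\frac{m+n+1}2\Big\}.
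\end{equation}
Indeed, if $C$ is large, then $Q_+'<0$ wherever the upper bound fails. Wherever the lower bound fails,
\[
Q_+'\ge-V_*+c_1c^{-1}U^{m+n-r}>(cU^r)'
\]
if $c$ is small, because $m+n-r\le\min\{0,r-1\}$. As $Q_+(0)=0$, neither bound can fail. By (\ref{tail}), $\alpha$ is finite exactly when $m<1$.

Conversely, let $U$ be any TW profile tending to zero at $\pm\infty$, and consider a component of $\{U>0\}$. The profile is monotone near both ends. The equation implies $A(U)\in C^1$, so $Q(0)=0$ at a finite end, and the same is clear at an infinite end. Thus the trajectory starts along $Q_+$ and finishes along $Q_-$. Any later increasing arc lies below the graph of $Q_+$. So if there were several maxima, the last would be lower than the first. The same argument with $Q_-$ gives the opposite inequality. Hence there is one maximum, and $M_+=M_-$. We have proved the following.

\begin{theorem}\label{T1}
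Equation (\ref{E}) has a nonzero TW solution vanishing at $\pm\infty$ for exactly one velocity $V_*$, and $V_*>0$. If $m<1$, then $\Phi$ is a compacton, and these waves are the finite sums of translates of $\Phi$ with disjoint positivity sets. If $m\ge1$, then $\Phi$ has a sharp front and an infinite tail, and these waves are the translates of $\Phi$.
\end{theorem}

For example, let $\psi\equiv1$, $m+n=2$ and $\kappa=6/49$. Substitution into (\ref{S}) shows that $V_*=6U_1/7$, $M_*=3U_1/2$, and $\Gamma$ is the curve
\[
U=M_*(1-r^2),\qquad P=\tfrac27M_*^2\,r(1-r)(1-r^2),\qquad |r|<1.
\]

\subsection{The remaining trajectories}

The other trajectories will serve for comparison. We say that a profile has a \emph{corner} if it vanishes at a finite $\xi$ with $P\ne0$. A \emph{cap} is a profile, of any velocity, whose only critical point is a maximum and which has corners at both ends. Caps are extended by zero.

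Let $V=V_*$. Inside $\Gamma$ the flux is bounded. A profile there cannot tend to zero at an end of its interval of existence, since it would then be a separatrix. So it exists on the whole line. Outside $\Gamma$ all critical points are maxima, so there is at most one. A monotone arc followed downwards reaches $U=0$ with $Q(0)>0$, which is a corner. Followed upwards, it reaches the maximum or is unbounded. The same reasoning applies outside the trajectory of a cap, at the velocity of that cap.

Finally, fix $N\ge U_1$, take $V$ large, and consider the trajectory through $(3V,0)$. For $U>U_1$ we have $Q'\le\pm(U-V)$. Integrating over $[U,V]$ for the sign $+$ and over $[U,3V]$ for the sign $-$, we get $Q\ge(V-N)^2/2$ on $[U_1,N]$ for both arcs. On $(0,U_1)$ we have $|Q'|\le V+C$ while $Q\ge1$. So $Q>N$ on $[0,N]$ if $V$ is large. We summarize.

\begin{proposition}\label{P1}
(a) For $V=V_*$, a profile inside $\Gamma$ is positive on $\mathbb R$ and tends to zero at neither end.

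(b) A profile outside $\Gamma$, or outside the trajectory of a cap, has a corner at one end. At the other end it has a corner or is unbounded.

(c) For each $N$ there is a cap $\Psi$ with $\max\Psi>N$ and $|A(\Psi)'|>N$ wherever $0<\Psi\le N$.
\end{proposition}

\section{Study of the Cauchy problem}

\subsection{Comparison of solutions}

We need a comparison principle which applies to a single component of the set where one function exceeds another. A \emph{subsolution} is a bounded continuous function $w\ge0$ which, on the set $\{w>0,\ t>t_0\}$, has locally Lipschitz first derivatives and satisfies $\cN[w]\le0$ a.e. Solutions are subsolutions, and so are caps moving with their own velocity.

Let $v$ be a solution, $w$ a subsolution, and $G$ a bounded union of components of $\{w>v\}$ in the strip. For $\eta,\delta>0$ put
\[
\omega=\max\{w-\eta,v,\delta\}\ \text{ in }G,\qquad \omega=\max\{v,\delta\}\ \text{ elsewhere}.
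\]
The two expressions agree near $\partial G$. Hence $\omega$ is locally a maximum of positive functions $\omega_i$ with Lipschitz first derivatives. The function $A(\omega)=\max A(\omega_i)$ is locally semiconvex, so the singular part of $A(\omega)_{xx}$ is nonnegative. Therefore $\cN[\omega]\le|f(\delta)|+o(1)$ in distributions as $\eta\to0$, locally in the open strip.

Let $\eta\to0$ and then $\delta\to0$. The function equal to $w$ in $G$ and to $v$ elsewhere thus satisfies $\cN\le0$ in distributions. Subtracting $\cN[v]=0$, integrating in $x$ and using $f'\le L$, we get
\begin{equation}\label{L1}
\int_{G_t}(w-v)\,dx\le e^{L(t-t_0)}\int_{G_{t_0}}(w-v)\,dx,
\end{equation}
where $G_t$ is the section of $G$ at time $t$. In particular, every bounded component meets the line $t=t_0$.

We say that a function of $x$ has the \emph{pattern} $(+,-,+)$ if it takes strictly these signs at some points $x_1<x_2<x_3$. Other alternating patterns are defined in the same way. Let $u$ and $v$ be as in part (b) below. Each point where $u\ne v$ can be joined to $t=t_0$ by a path on which $u-v$ keeps its sign. For bounded components this follows from (\ref{L1}), and unbounded ones reach $t=t_0$ outside the support of $u$. Paths of opposite signs are disjoint, so they keep their order. This gives the following statement.

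\begin{proposition}\label{P2}
(a) If $v$ is a solution and $w$ a subsolution, each bounded component of $\{w>v\}$ meets the initial line. In particular, localized solutions are unique and obey the comparison principle.

(b) Let $u$ be a localized solution. Let $v$ be a localized solution, a translate of $\Phi(x-V_*t)$, or a positive solution independent of $x$. Then a pattern which $u-v$ does not have at some time cannot appear later.
\end{proposition}

\subsection{Existence and an estimate of the flux}

From now on initial data are continuous, nonnegative and compactly supported. We recall the usual construction of the solution, because we need to know that the flux vanishes together with $u$.

Fix $N\ge\max u_0$ and alter $f$ on $(N+1,\infty)$ so that $f(N+2)<0$. Replace $f$ by $f_\varepsilon=f-f(\varepsilon)$. Approximate $u_0$ uniformly by smooth data which are at least $\varepsilon$ and equal $\varepsilon$ outside a fixed interval. By the classical theory \cite{LSU}, these problems have global smooth solutions with $\varepsilon\le u\le N+2$.

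We use Bernstein's method, as in \cite{Ar}. The function $q=A(u)_x/\sqrt u$ satisfies
\[
q_t=Dq_{xx}+b\,q_x-\frac{q}{uD}\Big[\frac{q^2}4+u^{3/2}q-D\Big(\big(n-\tfrac12\big)f_\varepsilon+uf'\Big)\Big]
\]
with a smooth coefficient $b$. Since $f'\le L$, the bracket exceeds $q^2/8$ when $|q|$ is large. Also $1/(uD)$ is bounded below. The maximum principle gives
\begin{equation}\label{flux}
|A(u)_x|\le K\,(1+t^{-1/2})\sqrt u,
\end{equation}
where $K$ depends on $N$ but not on $\varepsilon$ or on the data.

For $t\ge\tau>0$, estimate (\ref{flux}) shows that $A(u)$ is Lipschitz in $x$ and that integrals of $u$ over bounded intervals are Lipschitz in $t$. So the solutions are equicontinuous there. The barriers $u_0(x_0)\pm(\eta+C(x-x_0)^2+C't)$ give equicontinuity at $t=0$. A subsequence therefore converges to a solution, which satisfies (\ref{flux}) and is smooth where positive by interior estimates \cite{LSU}.

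To bound the support, define $h$ on $\mathbb R$ by $A(h)'=-\nu(h-\delta)$, $h(0)=1$, where $\nu>0$ and $0<\delta<1$. Then $h>\delta$ and
\begin{equation}\label{h}
\cN[h(x-ct)]=\frac{\nu(h-\delta)}{D(h)}\,(c-\nu-h)-f(h),\qquad
\lim_{\delta\to0}h(\xi)=\Big(1-\frac{n\nu}{\kappa}\xi\Big)_+^{1/n}.
\end{equation}
Take $\nu=1$, $\delta=\varepsilon$, and $c$ large independently of $\varepsilon$. Since $f_\varepsilon(h)\le L(h-\varepsilon)$, the translates of $h(\pm x-ct)$ are supersolutions of the approximate problem in the range $h\le N+2$. So the limit is localized. It solves (\ref{E}) as long as $u\le N+1$. Together with (\ref{L1}), equicontinuity, and comparison with solutions independent of $x$, this yields the following.

\begin{proposition}\label{P3}
Each datum generates a unique localized solution on a maximal interval $[0,t_{\max})$, and $\max_xu\to\infty$ if $t_{\max}<\infty$. Estimate (\ref{flux}) holds as long as $u\le N$. Thus for $t>0$ the flux is continuous and vanishes where $u=0$. On compact time intervals the solution depends continuously, in the uniform norm, on data supported in a fixed interval.
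\end{proposition}

\subsection{A criterion for unbounded growth}

We show that $u$ is unbounded exactly when it lies above a cap at some time. We work in the frame of the cap and write $\Psi_s=\Psi(\cdot-s)$. Translates of other functions are denoted likewise.

Suppose that $u(t_0)\ge\Psi$. Then $u\ge\Psi$ afterwards. For $t>t_0$ we have $u>0$ at the two corners, since the flux of $u$ vanishes at its zeros. By the strong maximum principle, $u>\Psi$ on $\supp\Psi$. So the property of lying above a cap at some time survives small changes of the data.

The solution with datum $\Psi$ is nondecreasing in time. If it were bounded, it would converge to a stationary profile satisfying (\ref{flux}) and exceeding $\max\Psi$ somewhere. By Proposition \ref{P1}(b) this profile has a corner, contrary to (\ref{flux}). By comparison, $\max_xu\to\infty$ as $t\to t_{\max}$.

Conversely, let $u$ be unbounded. Fix $t_0>0$, take $N$ larger than $u$ and $|A(u)_x|$ at that time, and let $\Psi$ be the cap of Proposition \ref{P1}(c). Each branch of $\Psi_s$ crosses $u(t_0)$ at most once, so $\{u(t_0)<\Psi_s\}$ is an interval for every $s$.

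It follows that $u-\Psi_s$ never has the pattern $(-,+,-)$ for $t>t_0$. Indeed, by Proposition \ref{P2}(a) the two negative points could be joined to that interval by paths in $\{u<\Psi_s\}$. These paths would enclose a component of $\{u>\Psi_s\}$ which does not meet $t=t_0$. On its closure both functions are positive classical solutions, which contradicts the classical maximum principle.

Now choose $t>t_0$ and $\xi_0$ with $u(t,\xi_0)>\max\Psi$. Consider the set of $s$ for which $u(t)<\Psi_s$ somewhere to the left of $\xi_0$, and the corresponding set for the right. Both are open and nonempty, and we have just shown that they are disjoint. Some $s$ belongs to neither, and then $u(t)\ge\Psi_s$.

Finally, put $\theta=(U_1+M_*)/2$ and let $u_i$ have the datum $\theta\min\{1,(i-|x|)_+\}$. These solutions increase with $i$ and lie below the solution of $\dot y=f(y)$, $y(0)=\theta$. Since $u_i(t,x+a)\le u_{i+j}(t,x)$ for $j\ge|a|$, their limit does not depend on $x$, so it equals $y(t)$. The convergence is locally uniform, and $y$ is unbounded. Hence some $u_i$ lies above a cap at some time. We arrive at the following result.

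\begin{proposition}\label{P4}
A localized solution is unbounded if and only if it lies above a cap at some time. In that case $\max_xu\to\infty$ as $t\to t_{\max}$, and the same holds for nearby data. There is $\ell>0$ such that a bounded localized solution never satisfies $u\ge\theta$ on an interval of length $\ell$.
\end{proposition}

If $\max_xu<U_1$ at some time, comparison with $\dot y=f(y)$ shows that $u\to0$ uniformly, in finite time if $m<1$. Thus decay also survives small changes of the data. A localized solution which is bounded and does not decay will be called a \emph{threshold solution}. It satisfies $\max_xu\ge U_1$ for all $t$.

\section{Attracting properties of the localized waves}

In this section solutions are written as functions of $t$ and $\xi=x-V_*t$. Where $u>0$, the function $Z=A(u)$ satisfies
\begin{equation}\label{Zeq}
Z_t=D(u)Z_{\xi\xi}+(V_*-u)Z_\xi+g(u).
\end{equation}
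We call $u$ \emph{confined} if there is $C$ such that $u=0$ for $\xi\ge C$ and all $t$. We first study confined threshold solutions, and then show that every bounded solution is confined.

\subsection{Limit profiles of confined solutions}

Let $u$ be a confined threshold solution.

\emph{The left tail.} Choose $s_0$ so that $s_0+\beta$ lies to the left of $\supp u_0$. By Proposition \ref{P2}(b), $u-\Phi_s$ never has the pattern $(+,-)$ if $s\le s_0$. Suppose that $u(t,\xi_0)>\Phi_{s_0-\ell}(\xi_0)$ for some $\xi_0\le s_0-\ell$. Then for all $s\in[s_0-\ell,s_0]$ we have $u(t,\xi_0)>\Phi_s(\xi_0)$, and hence $u(t,s)\ge\Phi_s(s)=M_*$. This contradicts Proposition \ref{P4}. Therefore the bounded function $\bar u(\xi)=\sup_tu(t,\xi)$ tends to zero at $\pm\infty$.

By (\ref{flux}), every sequence $t_i\to\infty$ now has a subsequence along which $u(t_i+t,\xi)\to v(t,\xi)$, uniformly in $\xi$ and locally uniformly in $t\in\mathbb R$. All derivatives converge on compact subsets of $\{v>0\}$, and $|A(v)_\xi|\le K\sqrt v$.

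\emph{Identification of $v$.} We use Angenent's theorem \cite{Ang}. Let $W$ solve a linear uniformly parabolic equation with smooth coefficients in a closed rectangle, with $W\ne0$ on the lateral sides. Then after the initial time the number of zeros of $W(t,\cdot)$ is finite and nonincreasing, and it drops strictly across each time at which there is a multiple zero.

We claim that $(v,A(v)_\xi)\in\Gamma$ wherever $v>0$. Suppose that this fails, say at $(0,\xi_0)$. Let $\Psi$ be the profile of velocity $V_*$ with the same value and slope as $v(0,\cdot)$ at $\xi_0$. By Proposition \ref{P1}, it is positive on a bounded interval $(a,b)\ni\xi_0$ such that at each end either $\Psi>\bar u$ or $\Psi$ has a corner. Beyond a corner, extend $A(\Psi)$ linearly, by negative values, over a unit interval. Let $I$ be the resulting closed interval, and put $W=A(u)-A(\Psi)$ on $I$.

For $t>0$ both $W$ and $W_\xi$ are continuous, and $W\ne0$ at the ends of $I$. Fix a time. A zero of $W$ at a corner is simple, because the flux of $u$ vanishes there. So it continues as a single simple zero for nearby times. The other zeros form a compact subset of $(a,b)\cap\{u>0\}$. We cover them by finitely many disjoint closed intervals lying in this set, with $W\ne0$ at their ends. By (\ref{Zeq}), Angenent's theorem applies on each of them for nearby times. Hence the number of zeros of $W$ in $I$ is finite and nonincreasing, and it drops at each multiple zero. Consequently all zeros are simple for large $t$.

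The same covering applies to $A(v)-A(\Psi)$, which has a multiple zero at $(0,\xi_0)$. We obtain a rectangle $[-\tau,\tau]\times I_0$ in which $v$ and $\Psi$ are positive and differ on the lateral sides. For a suitable $\tau$, the zeros at $t=\pm\tau$ are simple and their numbers differ. By $C^1$ convergence the same is true of $W(t_i+\cdot,\cdot)$ for large $i$. Then $W$ has multiple zeros at arbitrarily large times. This contradiction proves the claim.

On each component of $\{v(t,\cdot)>0\}$ the function $v$ therefore rises along $Q_+$, has a nondegenerate maximum $M_*$, and falls along $Q_-$. So it is a translate of $\Phi$ there, and $v_t=0$ by (\ref{Zeq}). Thus $v$ is a stationary sum of $k\ge1$ translates of $\Phi$ with disjoint positivity sets.

If $m\ge1$, then $k=1$. If $m<1$, all limit profiles are supported in a fixed interval and form a connected set in the uniform norm. So $k=\int v/\int\Phi$ is the same for all of them. In both cases, for large $t$ the function $u(t,\cdot)$ has exactly $k$ critical points above the level $\theta$. They are nondegenerate maxima $s_1(t)>\dots>s_k(t)$ and depend continuously on $t$.

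\emph{The support.} We show that $u(t_i,\cdot)$ vanishes away from $\supp v$. Let $m<1$, and let $v=0$ on $[\xi_0-r,\xi_0+r]$. In the rectangle over this interval with $t_i-1\le t<t_i$ we use a barrier of the type introduced in \cite{EK}:
\[
\omega=\varepsilon R^{1/(1-m)},\qquad R=(\xi-\xi_0)^2+t_i-t .
\]
All terms of $\cN[\omega]$ containing derivatives are $O(\varepsilon R^{m/(1-m)})$, while $-f(\omega)\ge c\,\varepsilon^mR^{m/(1-m)}$. So $\cN[\omega]>0$ for a small $\varepsilon$ depending only on $r$. For large $i$, independently of $\xi_0$, we have $u<\omega$ on the parabolic boundary. A first contact is impossible, because $u$ would be positive and smooth there. Hence $u(t_i,\xi_0)=0$.

Let $m\ge1$, let $v=0$ for $\xi\ge b$, and let $r>0$. We use the barrier (\ref{h}) with $c=V_*/2$, $\nu=V_*/4$. It is a strict supersolution where $h<\min\{U_1,V_*/4\}$, and in our frame it moves to the left. Place it so that, in the limit $\delta=0$, its front is at $b+r$ when $t=t_i$. Choose $\tau$ so large that at $t=t_i-\tau$ this front is beyond $C+1$. Consider the region $\xi\ge b$, $t_i-\tau\le t\le t_i$. For large $i$ the solution is uniformly small there, and it lies below the barrier on the parabolic boundary for all small $\delta$. Again there is no first contact. Letting $\delta\to0$, we get $u(t_i,\xi)=0$ for $\xi\ge b+r$.

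\begin{proposition}\label{P5}
For a confined threshold solution there are bounded continuous functions $s_1(t)>\dots>s_k(t)$, defined for large $t$, such that $u-\sum_j\Phi_{s_j(t)}\to0$ uniformly. Here $k=1$ if $m\ge1$. In each limit profile $v=\lim u(t_i)$ the summands have disjoint positivity sets, and the convergence is locally smooth where $v>0$. On any closed set disjoint from $\supp v$ we have $u(t_i)=0$ for large $i$.
\end{proposition}

\subsection{Construction of an auxiliary solution}

To confine other solutions we need one confined solution $z$ which is localized and converges to $\Phi$. For $m<1$ we take $z=\Phi$. Let $m\ge1$, so that $\Phi$ itself has an infinite tail.

Fix $K_0>\max Q_\pm$ and consider the data $A(z_0)=(\lambda-K_0|\xi|)_+$. The solution decays for small $\lambda$ and lies above a cap for large $\lambda$. Both properties are open, so some $\lambda$ gives a threshold solution $z$. The set where $z_0$ exceeds $\Phi_s$, or a positive constant, is an interval. Solutions of $\dot y=f(y)$ stay positive and bounded backward in time. So Proposition \ref{P2}(b) shows that, for all $t\ge0$, $s\in\mathbb R$ and $c>0$,
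\begin{equation}\label{pat}
\text{neither } z(t)-\Phi_s \text{ nor } z(t)-c \text{ has the pattern } (+,-,+).
\end{equation}
We prove that $z$ is confined by considering two cases.

\emph{Case 1: $\max z(t_0)<M_*$ for some $t_0$.} Consider the set of $s$ for which $z(t_0)>\Phi_s$ somewhere to the left of $s$, and the corresponding set for the right. They are open and nonempty, and they are disjoint by (\ref{pat}). So $z(t_0)\le\Phi_s$ for some $s$, and $z$ is confined by comparison.

\emph{Case 2: $\max z(t)\ge M_*$ for all $t$.} By (\ref{pat}), the set $\{z(t)\ge M_*\}$ is an interval $[y_-(t),y_+(t)]$. We bound it with a subsolution modeled on those of Fife and McLeod \cite{FM}.

Let $\hat\Phi(\zeta)=\Phi(\min\{\zeta,0\})$, let $f'\le L$ on $(0,M_*]$, and put $\mu=2(L+2)/V_*$. Choose $\zeta_0<-1$ such that $\Phi\le V_*/2$ and $\mu^2D(\Phi)\le1$ for $\zeta\le\zeta_0+1$. Let $\rho$ be smooth and nonincreasing, with $\rho=e^{-\mu\zeta}$ for $\zeta\le\zeta_0$ and $\rho=0$ for $\zeta\ge\zeta_0+1$. Define $w$ by
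\[
A(w)=\big(A(\hat\Phi(\zeta))-e^{-t}\rho(\zeta)\big)_+,\qquad \zeta=\xi-\gamma+Be^{-t},\qquad B>0.
\]
For $\zeta>0$ we have $\cN[w]=-f(M_*)<0$. For $\zeta_0+1<\zeta<0$ we have $\cN[w]=-Be^{-t}\Phi'<0$. Let $\zeta\le\zeta_0+1$ and $w>0$. With $P=A(\Phi)'$, the equation for $\Phi$ gives
\begin{align*}
\cN[w]={}&\frac{e^{-t}}{D(w)}\big[\rho-B(P-e^{-t}\rho')+(V_*-w)\rho'\big]+e^{-t}\rho''\\
&+P\Big[\frac{V_*-\Phi}{D(\Phi)}-\frac{V_*-w}{D(w)}\Big]+f(\Phi)-f(w).
\end{align*}
The second bracket is nonpositive, since $w\le\Phi<V_*$. By convexity of $A$, $f(\Phi)-f(w)\le Le^{-t}\rho/D(w)$. Therefore
\[
e^tD(w)\,\cN[w]\le-BP+(1+L)\rho+D(\Phi)|\rho''|+\tfrac12V_*\rho'.
\]
For $\zeta\le\zeta_0$ the right side is negative by the choice of $\mu$. On $[\zeta_0,\zeta_0+1]$ it is negative if $B$ is large. So $w$ is a subsolution, $w\le M_*$, and $w=M_*$ for $\xi\ge\gamma$. We take $\gamma$ so large that $w(0,\xi)=0$ for $\xi\le0$.

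Each component of $\{w>z\}$ in a strip $0\le t\le t_1$ meets $t=0$. For bounded components this is Proposition \ref{P2}(a), and unbounded ones reach $t=0$ far to the right. The set $\{w>z\}$ is contained in the union of the disjoint open sets $\{\xi<y_-(t)\}$ and $\{\xi>y_+(t)\}$. At $t=0$ it does not meet the first of them, so it never does. Hence $y_-\le\gamma$, and $y_+\le\gamma+\ell$ by Proposition \ref{P4}.

Suppose that $z(t,s+\beta)>0$ for some $s>y_+(t)$. Then $z-\Phi_s$ has the signs $+,-,+$ at $y_+(t)$, $s$, $s+\beta$, contrary to (\ref{pat}). So $z$ is confined.

\emph{Convergence of $z$.} Proposition \ref{P5} now applies. Suppose that $s_1(t)$ has no limit. Take $s'<s<s''$ strictly between its lower and upper limits, with $s''-s'<\beta$. Consider a late time at which $s_1=s''$. Then $z-\Phi_s$ is negative at $s$, increasing on $[s,s'']$, positive on $[s'',s+\beta]$, and nonnegative beyond. By (\ref{pat}) it is nonpositive to the left of $s$. So it does not have the pattern $(+,-)$. At a later time with $s_1=s'$, it has this pattern at the points $s'$, $s$. This contradicts Proposition \ref{P2}(b).

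After a translation, therefore, $z\to\Phi$. Given $\varepsilon>0$, the function $z-\Phi_{-\varepsilon/2}$ is negative at $-\varepsilon/2$ and positive at $0$ for large $t$. By (\ref{pat}), $z\le\Phi_{-\varepsilon/2}<\Phi_{-\varepsilon}$ for $\xi\le-\varepsilon$. Shifting the origin of time, we obtain the following statement, which is evident for $m<1$.

\begin{proposition}\label{P6}
There is a localized, confined solution $z$ with $\max z(t)\ge\theta$ for all $t\ge0$, which converges to $\Phi$ uniformly, and locally smoothly on $(\alpha,\beta)$. For each $\varepsilon>0$ and all large $t$, we have $z(t)<\Phi_{-\varepsilon}$ on $\supp z(t)\cap(-\infty,-\varepsilon]$.
\end{proposition}

\subsection{Convergence for arbitrary data}

Let $u$ be any bounded localized solution, and let $z=0$ for $\xi\ge C_0$. Choose $s_0$ so that $\supp z_{s_0}(0)$ lies to the right of $\supp u_0$. For $s\ge s_0$ the difference $u-z_s$ never has the pattern $(-,+)$. Suppose that $u(t,\xi_0)>0$ for some $\xi_0\ge C_0+s_0+\ell$. Then $u(t)\ge z_s(t)$ for all $s\in[s_0,s_0+\ell]$. So $u(t)\ge\theta$ on an interval of length $\ell$, contrary to Proposition \ref{P4}. Hence
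\begin{equation}\label{conf}
u=0\quad\text{for }\xi\ge C,\ t\ge0,\qquad\text{where $C$ depends only on }\supp u_0.
\end{equation}

Thus Proposition \ref{P5} applies to every threshold solution. It remains to show that the functions $s_j(t)$ converge. Suppose that $j$ is the smallest index for which this fails. Choose $s'<s<s''$ strictly between the lower and upper limits of $s_j$, with $s''-s'<\min\{\beta,|\alpha|\}$. Choose $\xi_*$ with
\[
s''+\beta<\xi_*<\limsup s_j+\beta .
\]
If $j>1$, the last number does not exceed $\lim s_{j-1}+\alpha$, because the summands of a limit profile do not overlap.

There are arbitrarily late intervals $[t_1,t_2]$ with $s_j(t_1)=s'$, $s_j(t_2)=s''$, and $s_j\le s''$ in between. By the last assertion of Proposition \ref{P5}, $u$ vanishes near $\xi_*$ throughout such an interval if $t_1$ is large. So the function $u^-$, equal to $u$ for $\xi<\xi_*$ and to zero elsewhere, is a localized solution on $[t_1,t_2]$. Put
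\[
H(t,\xi)=u^-(t,\xi)-z(\tau+t-t_1,\xi-s),\qquad b=\beta+\frac{s+s'}2 .
\]
We first fix a large $\tau$ and then take $t_1$ large. Then $H(t_1,\cdot)$ has the following properties.
\begin{enumerate}
\item It is nonnegative for $\xi\le s'$. Indeed, $u(t_1)\ge\Phi_{s'}-o(1)$, while $z_s(\tau)<\Phi_{s'}$ on the compact set $\supp z_s(\tau)\cap(-\infty,s']$ by Proposition \ref{P6}.
\item It decreases on $[s',s]$, where it is $C^1$ close to $\Phi_{s'}-\Phi_s$.
\item It is negative on $[s,b]$, where it is uniformly close to the same function.
\item It is nonpositive for $\xi\ge b$, where $u^-(t_1)=0$ by Proposition \ref{P5}.
\end{enumerate}
So $H(t_1,\cdot)$ does not have the pattern $(-,+)$. But on $[s,s'']$ the function $H(t_2,\cdot)$ is close to $\Phi_{s''}-\Phi_s$, so it is negative at $s$ and positive at $s''$. This contradicts Proposition \ref{P2}(b), and all $s_j(t)$ converge.

Finally, for large $t$ the function $u-U_1$ has an alternating pattern with $k$ plus signs. By Proposition \ref{P2}(b), so does $u_0-U_1$. This completes the proof of the main result.

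\begin{theorem}\label{T2}
Let $\kappa,U_1,m,n>0$, and let $u_0\ge0$ be continuous with compact support. For the corresponding solution of (\ref{E}) exactly one of the following holds.
\begin{enumerate}
\item[(i)] $u\to0$ uniformly. If $m<1$, it vanishes identically after a finite time.
\item[(ii)] $\max_xu(t,x)\to\infty$ as $t\to t_{\max}\le\infty$.
\item[(iii)] The solution is global and satisfies (\ref{conv}) for some $k\ge1$ and constants $s_1,\dots,s_k$. If $m\ge1$, then $k=1$. If $m<1$, the $k$ compactons have disjoint positivity sets, and $k$ does not exceed the number of components of $\{u_0>U_1\}$.
\end{enumerate}
\end{theorem}

\subsection{Sharpness of the threshold}

Let $u_0\le\tilde u_0$, with strict inequality wherever $u_0>U_1$. We show that $u$ and $\tilde u$ cannot both be threshold solutions. As in \cite{Pol2}, the reason is the linear instability of the limit.

Suppose that they are. Their limits are ordered and all summands have height $M_*$. So each summand of the lower limit is a summand of the upper one. After a translation, both solutions converge to $\Phi$ locally smoothly on $(\alpha,\beta)$. Put $W=A(\tilde u)-A(u)\ge0$.

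First, $W>0$ wherever $u>U_1$. Otherwise, for some $t_1$ and for $C>\sup\varphi(u)$, the function $e^{-Ct}(u-U_1)$ has a positive maximum on the compact set $\{t\le t_1,\ u=\tilde u\ge U_1\}$. It is attained at some $t>0$. By the strong maximum principle, $u=\tilde u$ in a backward neighborhood of this point. So at this point $u_\xi=0$, $u_{\xi\xi}\le0$ and $u_t\ge C(u-U_1)>f(u)$, which contradicts the equation. By the strong maximum principle again, $W>0$ on any compact subinterval of $(\alpha,\beta)$ for large $t$.

By (\ref{Zeq}), $W$ satisfies a linear equation $W_t=\cL_tW$. Its coefficients converge, locally uniformly on $(\alpha,\beta)$, to those of the linearized operator
\[
\cL=D(\Phi)\partial_\xi^2+(V_*-\Phi)\partial_\xi+c(\xi),\qquad \cL P=0,\quad P=A(\Phi)'.
\]
Let $\chi_0\not\equiv0$ solve $\cL\chi_0=0$ and vanish at a point of $(0,\beta)$. The Wronskian $\Omega=P\chi_0'-P'\chi_0$ is nonzero and satisfies $\Omega'=-(V_*-\Phi)\Omega/D(\Phi)$. So $|\Omega|$ is bounded below near $\alpha$.

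The integral of $P^{-2}$ over $(\alpha,0)$ diverges at both ends. At $0$ this holds because $P$ has a simple zero. At $\alpha=-\infty$ it holds because $P\to0$. At a finite $\alpha$ it holds because $P'\le-f(\Phi)$ nearby, so $P\le C(\xi-\alpha)$. Since $(\chi_0/P)'=\Omega/P^2$, the function $\chi_0$ also vanishes in $(\alpha,0)$.

Thus $\chi_0$ has two consecutive simple zeros in $(\alpha,\beta)$, and we may assume that it is positive between them. Solve $\cL\chi=\eta$, with a small $\eta>0$ and the same Cauchy data at the first zero. We obtain a compact interval $I\subset(\alpha,\beta)$ such that $\chi>0$ inside $I$ and $\chi=0$ at its ends. For large $t$ we have $\cL_t\chi>0$ on $I$. The maximum principle then gives $W\ge\varepsilon\chi$ on $I$ for some $\varepsilon>0$ and all large $t$. This contradicts $W\to0$.

Now consider the data $\lambda u_0$ with $u_0\not\equiv0$. We have shown that at most one $\lambda$ gives a threshold solution. Small $\lambda$ give decay. If the solution is bounded, then by (\ref{conf}) it vanishes for $x\ge C+V_*$, $0\le t\le1$, with $C$ independent of $\lambda$. By the Cauchy--Schwarz inequality, $F(t)=\int e^xu\,dx$ then satisfies
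\[
F'=\int e^x\Big(A(u)+\frac{u^2}2+f(u)\Big)dx\ge c_1F^2-c_2,\qquad 0\le t\le1,
\]
with $c_1,c_2>0$ independent of $\lambda$. This is impossible if $F(0)$ is large. So large $\lambda$ give unbounded solutions. Decay and unbounded growth are open properties, and by comparison each occurs on an interval of values of $\lambda$. We conclude as follows.

\begin{theorem}\label{T3}
For every continuous, compactly supported $u_0\ge0$, $u_0\not\equiv0$, there is $\lambda_*\in(0,\infty)$ with the following property. The solution with datum $\lambda u_0$ belongs to case (i) of Theorem \ref{T2} if $0<\lambda<\lambda_*$, to case (iii) if $\lambda=\lambda_*$, and to case (ii) if $\lambda>\lambda_*$.
\end{theorem}

\section{Final remarks}

The wave patterns observed numerically in \cite{VM} exist for all positive values of the parameters, and their velocity is determined by the equation alone. They are not stable. For instance, Theorem \ref{T3} shows that the multiple $\lambda\Phi$ of a compacton dies out in finite time if $\lambda<1$ and grows without bound if $\lambda>1$. Nevertheless they attract every compactly supported solution which avoids these two outcomes. In particular, a disturbance of any shape evolves into them once its amplitude is tuned to $\lambda_*$.

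Some questions are not answered here. We have obtained no rate of convergence in (\ref{conv}), and we have not determined when the growth in case (ii) takes a finite time. The proofs use $n>0$ and the positivity of $\varphi$ on the whole half-line. If $\varphi$ has a second zero, the separatrices may end at a second saddle, and pulses would have to be studied together with fronts.

\begin{thebibliography}{99}
\footnotesize

\bibitem{VM} V. Vladimirov, Cz. M\c{a}czka, On the localized wave patterns supported by convection--reaction--diffusion equation, arXiv:0907.1282.

\bibitem{V} V. Vladimirov, Wave patterns within the generalized convection--reaction--diffusion equation, arXiv:0911.2759.

\bibitem{GK} B. H. Gilding, R. Kersner, \emph{Travelling Waves in Nonlinear Diffusion-Convection Reaction}, Birkh\"auser, 2004.

\bibitem{Perko} L. M. Perko, A global analysis of the Bogdanov--Takens system, SIAM J. Appl. Math. 52 (1992), 1172--1192.

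\bibitem{DR} F. Dumortier, C. Rousseau, Cubic Li\'enard equations with linear damping, Nonlinearity 3 (1990), 1015--1039.

\bibitem{AP} E. \'Alvarez, R. G. Plaza, Existence and spectral instability of bounded spatially periodic traveling waves for scalar viscous balance laws, arXiv:2008.10120.

\bibitem{Z} A. Zlato\v s, Sharp transition between extinction and propagation of reaction, J. Amer. Math. Soc. 19 (2006), 251--263.

\bibitem{DM} Y. Du, H. Matano, Convergence and sharp thresholds for propagation in nonlinear diffusion problems, J. Eur. Math. Soc. 12 (2010), 279--312.

\bibitem{LZ} B. Lou, M. Zhou, Convergence of solutions of the porous medium equation with reactions, J. Eur. Math. Soc. 28 (2026), 2945--3009.

\bibitem{ST} On sharp transition of bistable porous medium equations, preprint, arXiv:2612.21610.

\bibitem{AHR} J. An, C. Henderson, L. Ryzhik, Pushed, pulled and pushmi-pullyu fronts of the Burgers-FKPP equation, J. Eur. Math. Soc. 27 (2025), 2073--2154.

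\bibitem{IS} R. G. Iagar, A. S\'anchez, Large time behavior and transition from vanishing to spreading regimes for the generalized Burgers-Fisher-KPP equation, arXiv:2604.22108.

\bibitem{SGKM} A. A. Samarskii, V. A. Galaktionov, S. P. Kurdyumov, A. P. Mikhailov, \emph{Blow-up in Quasilinear Parabolic Equations}, de Gruyter, 1995.

\bibitem{Mat} H. Matano, Convergence of solutions of one-dimensional semilinear parabolic equations, J. Math. Kyoto Univ. 18 (1978), 221--227.

\bibitem{Ang} S. Angenent, The zero set of a solution of a parabolic equation, J. Reine Angew. Math. 390 (1988), 79--96.

\bibitem{Pol} P. Pol\'a\v cik, Propagating terraces and the dynamics of front-like solutions of reaction-diffusion equations on $\mathbb R$, Mem. Amer. Math. Soc. 264 (2020).

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

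\bibitem{Ar} D. G. Aronson, Regularity properties of flows through porous media, SIAM J. Appl. Math. 17 (1969), 461--467.

\bibitem{EK} L. C. Evans, B. F. Knerr, Instantaneous shrinking of the support of nonnegative solutions to certain nonlinear parabolic equations and variational inequalities, Illinois J. Math. 23 (1979), 153--166.

\bibitem{FM} P. C. Fife, J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, Arch. Rational Mech. Anal. 65 (1977), 335--361.

\bibitem{Pol2} P. Pol\'a\v cik, Threshold solutions and sharp transitions for nonautonomous parabolic equations on $\mathbb R^N$, Arch. Rational Mech. Anal. 199 (2011), 69--97.

\end{thebibliography}

\end{document}
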